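\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\sss}{\mathbb{S}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheoremstyle{Plain}{10pt}{7pt}{\slshape}{}{\bfseries}{}{0.75em}
{\thmnumber{{\normalfont(#2)}}\thmname{ #1}\thmnote{ {\normalfont(#3)}}}
\newtheoremstyle{Roman}{10pt}{7pt}{\normalfont}{}{\bfseries}{}{0.75em}
{\thmnumber{{\normalfont(#2)}}\thmname{ #1}\thmnote{ {\normalfont(#3)}}}
\numberwithin{equation}{section}
\theoremstyle{Plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{Roman}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Rmk}[equation]{Remark}

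\title{Irreducible fibres and covering sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Smith's theorem that the covering sequence of a
symplectic four-manifold detects torsion first Chern class. The main step is
to show that Donaldson pencils of large degree have no reducible fibres. We
obtain this from the Morse theory of one function: the norm of the section
defining a singular fibre, weighted by a pole at the node.
\end{abstract}

\section{Statements of results}

We begin with the results, and leave background and earlier work to the next
section. Throughout, $(X,\omega)$ is a closed connected symplectic
four-manifold with $[\omega]$ integral, and $K=-c_1(X)$. A Lefschetz pencil
with fibres dual to $k[\omega]$ determines a sphere in a moduli space of
pointed stable curves. Pairing this sphere with a Brill--Noether class,
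corrected by the marked points, gives a rational number $N_k$. These numbers,
for even $k$, form the \emph{covering sequence} of $X$; see
(\ref{covering}). The main theorem of \cite{Smith} is the following.

\begin{Thm}[Smith]\label{main}
Suppose that the minimal model of $X$ is neither rational nor ruled. If
$(N_k)$ is bounded above, then $2c_1(X)=0$. All the $N_k$ are zero if and only
if $2c_1(X)=0$ and $c_2(X)=0$.
\end{Thm}

\noindent Our purpose is to give a simpler proof. In the absence of reducible
fibres $N_k$ is given by an explicit formula, and the theorem then follows
from the known sign of $K\cdot\omega$. The work lies in excluding such fibres.

\begin{Thm}\label{irreducible}
On any $X$, the Donaldson pencils of all sufficiently large degrees $k$, even
or odd, have only irreducible fibres.
\end{Thm}

\noindent This statement is known \cite{AMP}; what is new is the argument,
which takes about two pages and deals with one singular fibre of one pencil.
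We also recover, in a precise form, the positivity that Smith deduces from his
computation.

\begin{Cor}\label{positive}
If $K\cdot\omega>0$ and $k$ is large, the sphere of the Donaldson pencil of
degree $k$ pairs positively with every class $a\lambda-\sum b_i\delta_i$ on
$\overline{M}_g$ for which $a>0$ and $a\geq 6b_0$.
\end{Cor}

\noindent The theorems of \cite{Smith} on pencils of genus two and three are
independent of these, and are not discussed here.

\section{Introduction}

A \emph{Lefschetz pencil of degree $k$} is a map $f\colon X\setminus A\to\pp^1$,
with $A$ finite, which has the form $z_1/z_2$ near each point of $A$ and the
form $z_1z_2$ near each critical point, in oriented complex co-ordinates. The
critical values are distinct. The fibres, closed up by adding the base-points
$A$, are symplectic away from their nodes and dual to $k[\omega]$. The number
$h$ of base-points and the genus $g$ satisfy
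\begin{equation}\label{adjunction}
h=k^2\omega^2,\qquad 2g-2=h+k\,K\cdot\omega .
\end{equation}
A singular fibre is \emph{reducible} if it is a union $D_1\cup D_2$ of closed
surfaces meeting only at the node. In that case $D_1\cdot D_2=1$.

We recall how pencils are constructed. Fix a compatible almost complex
structure $J$ and a Hermitian line bundle $L$ with a connection of curvature
$-2\pi i\omega$. In degree $k$ all norms are taken in the metric
$k\omega(\cdot,J\cdot)$. Fix also a smooth function
$\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on
$[1,\infty)$. The following is the content of \cite{Pencils}; there is a
summary in \cite[Section 2]{AMP}.

\begin{Thm}[Donaldson]\label{donaldson}
There are $C,\eta>0$ such that, for all large $k$, the bundle $L^k$ has a pair
of sections $s=(s_0,s_1)$ with these properties, where $F=s_1/s_0$:
\begin{enumerate}
\item $|\nabla^js|\leq C$ for $j\leq3$, and
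$|\nabla^j\dbar s|\leq Ck^{-1/2}$ for $j\leq 2$;
\item $|\nabla_vs|\geq\eta|v|$ for all $v$, wherever $|s|\leq\eta$;
\item $|s_0|\geq\eta$ and $|\nabla_v\partial F|\geq\eta|v|$ for all $v$, at
each zero of $\partial F$.
\end{enumerate}
For any sufficiently small $\rho>0$ and all $k\geq k(\rho)$, two local
corrections turn $[s_0:s_1]$ into a Lefschetz pencil of degree $k$ whose
critical points are the zeros of $\partial F$. Near the base-points, $s$ is
changed by $O(k^{-1/2})$ in $C^3$. On disjoint balls about the zeros $p$ of
$\partial F$, in approximately holomorphic co-ordinates $z$, the function $F$
is replaced by
$$F+\chi(|z|/\rho)\,(a+H-F).$$
Here $H$ is the complex quadratic part of the Taylor series of $F$, and the
constant $a$ is as close to $F(p)$ as we please. For large $k$ the isotopy
class of the pencil is independent of the choices.
\end{Thm}

\noindent These are the \emph{Donaldson pencils}. We shall need only the
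following features of them.

\begin{Defn}\label{controlled}
A Lefschetz pencil $f=[s_0:s_1]$, given by a pair $s$ of sections of $L^k$ with
common zero set $A$, is \emph{$(C,\eta,\kappa)$-controlled} if
\begin{itemize}
\item[(P1)] $|\nabla^js|\leq C$ for $j\leq 3$, and
$|\dbar s|+|\nabla\dbar s|\leq\kappa$;
\item[(P2)] $|\nabla_vs|\geq\eta|v|$ for all $v$, wherever $|s|\leq\eta$;
\item[(P3)] $|\nabla_v\,df|\geq\eta|v|$ for all $v$, at each critical point.
\end{itemize}
We give $\pp^1$ the Fubini--Study metric, so the conditions are invariant under
the action of $U(2)$ on $s$.
\end{Defn}

\begin{Lem}\label{arecontrolled}
There are $C,\eta>0$ such that, given any $\kappa>0$, the Donaldson pencils are
$(C,\eta,\kappa)$-controlled once $\rho$ is small and $k$ is large.
\end{Lem}

\begin{proof}
Take $k^{-1/2}\leq\rho^3$ and $|a-F(p)|\leq\rho^3$. The $2$-jet of $a+H-F$ at
$p$ is then $O(\rho^3)$, and its third derivatives are bounded. So
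$E=\chi(|z|/\rho)(a+H-F)$ satisfies $|\nabla^jE|=O(\rho^{3-j})$ for $j\leq3$.
The correction replaces $s_1$ by $s_1+Es_0$, a change which is $O(1)$ in $C^3$
and $O(\rho)$ in $C^2$. This gives (P1) and (P2). The new Hessian at $p$ is
that of $H$, and $|a|=O(1)$, which gives (P3).
\end{proof}

There are two earlier approaches to irreducibility. Smith \cite{Smith} treats
even degrees by passing from a pencil of degree $k$ to one of degree $2k$. He
smooths a family containing a double fibre, and compares the smoothing with a
K\"ahler model, where the Hodge index theorem applies. Auroux and Katzarkov
\cite{AK} computed the monodromy of degree doubling in full, which gives the
same conclusion. Amor\'os, Mu\~noz and Presas \cite{AMP} treat all large
degrees. Using the parametric form of Donaldson's transversality theorem, they
join any two critical points through a family of pencils. It follows that the
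vanishing cycles are all conjugate, and a count of Betti numbers shows that
they cannot all be null-homologous.

Both approaches construct further pencils and compare them with the given one.
Ours constructs none. Its model is a classical argument on a projective
surface. If a curve in $|L^k|$ has a node, its proper transform on the blow-up
at the node lies in $|L^k-2E|$, where $E$ is now the exceptional curve. This
class is ample for large $k$, so the proper transform is connected. To imitate
this we use the Morse-theoretic proof of the Lefschetz hyperplane theorem
\cite{AF,Bott}, which Donaldson adapted to smooth approximately holomorphic
hypersurfaces in \cite{Submanifolds}. The exceptional curve is replaced by a
cut-off logarithmic weight, a device familiar from proofs of the Kodaira
embedding theorem.

Beyond (\ref{donaldson}), on which the definition of the covering sequence
rests, the proof of (\ref{main}) quotes two results. Both are earlier than
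\cite{Smith} and are quoted there for the same purpose. Neither enters the
proof of (\ref{irreducible}). The first is the signature formula
(\ref{signature}) below. The second is due to Taubes \cite{Taubes} when
$b_+>1$, and to Liu \cite{Liu} and McDuff--Salamon \cite{MS} when $b_+=1$.

\begin{Thm}\label{sign}
If the minimal model of $X$ is neither rational nor ruled, then
$K\cdot\omega\geq0$, and equality implies $2K=0$ in $H^2(X;\zz)$.
\end{Thm}

\section{Covering sequences}

Blowing up the base-points of a pencil gives a Lefschetz fibration
$X'\to\pp^1$ with $h$ sections of square $-1$. A choice of metric makes this a
family of pointed nodal curves, and so gives a sphere $\sss$ in
$\overline{M}_{g,h}$. Write $\lambda$ and $\delta_i$ for the pullbacks of the
Hodge and boundary classes of the moduli stack $\overline{M}_g$, and $\psi_j$
for the cotangent class at the $j$-th marked point. On $\sss$, the class
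$\delta_0$ counts the irreducible singular fibres, the other $\delta_i$ count
the reducible ones, and each $\psi_j$ has degree $1$. If there are $n$ singular
fibres in all, then by \cite{Hodge}
\begin{equation}\label{signature}
\sigma(X')=4\langle\lambda,\sss\rangle-n .
\end{equation}

\begin{Defn}[\cite{Smith}]\label{covering}
For even $k>0$ take a pencil of degree $k$, the Donaldson pencil when $k$ is
large. If its genus $g$ is odd, put
$$N_k=\Big\langle (g+3)\lambda-\frac{g+1}{6}\,\delta_0
-\sum_{i=1}^{[g/2]}i(g-i)\,\delta_i-\sum_{j=1}^{h}\psi_j\,,\ \sss\Big\rangle .$$
Put $N_k=0$ if $g$ is even or if there is no pencil.
\end{Defn}

\noindent Without the $\psi_j$, this class is a positive multiple of the
Brill--Noether divisor of curves that cover $\pp^1$ with degree $(g+1)/2$
\cite{HM}. The choices made for small $k$ will not matter. We regard $c_1^2$
and $c_2$ as the Chern numbers of $X$.

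\begin{Prop}\label{formula}
For a pencil of degree $k$ and genus $g\geq2$ with no reducible fibres,
$$\langle\lambda,\sss\rangle=\frac{c_1^2+c_2}{12}+g-1,\qquad
\langle\delta_0,\sss\rangle=c_2+6(g-1)-k\,K\cdot\omega .$$
If moreover $k$ is even and $g$ is odd, then
$$N_k=\frac{g+7}{6}\,k\,K\cdot\omega+\frac{g+3}{12}\,c_1^2-\frac{g-1}{12}\,c_2 .$$
\end{Prop}

\begin{proof}
The Euler characteristic of $X'$ is $c_2+h=4-4g+n$. Together with
(\ref{adjunction}), this gives the value $n$ of $\delta_0$. Since
$\sigma(X')=\sigma(X)-h$ and $3\sigma(X)=c_1^2-2c_2$, the formula
(\ref{signature}) gives
$$4\langle\lambda,\sss\rangle=\sigma(X)+c_2+4(g-1)
=\tfrac13(c_1^2+c_2)+4(g-1).$$
Now substitute in $N_k=(g+3)\langle\lambda,\sss\rangle-\frac{g+1}{6}n-h$, using
$h=2g-2-kK\cdot\omega$.
\end{proof}

\begin{Rmk}
The expression printed in \cite{Smith} is different: the degree $k$ is there
identified with $(g+1)/2$, and the terms in $c_2$ also differ. The statement of
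(\ref{main}) is unaffected. As a check, our formula gives $N_k=-h$ for plane
quartics and for pencils on a K3 surface. This agrees with the known fact that
these pencils have intersection number zero with the Brill--Noether divisor.
\end{Rmk}

\noindent When $c_1$ is torsion we need to exclude reducible fibres in every
even degree, however small. For this we repeat a parity argument from
\cite{Smith}.

\begin{Lem}\label{parity}
If $2c_1(X)=0$, no pencil of even degree has a reducible fibre.
\end{Lem}

\begin{proof}
Every class $x\in H_2(X;\zz)$ has $x^2\equiv c_1\cdot x=0 \pmod 2$. A reducible
fibre would give $k\,\omega\cdot D_1=(D_1+D_2)\cdot D_1=D_1^2+1$, with the left
side even and the right side odd.
\end{proof}

\section{Irreducible fibres}

We first record the standard piece of Morse theory that we need.

\begin{Lem}\label{morse}
Let $M$ be a compact connected manifold with boundary, $\Phi\colon M\to\rr$ a
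smooth function, and $c\in\rr$. Suppose that on the set $\{\Phi\geq c\}$:
\begin{enumerate}
\item at each boundary point, $d\Phi(v)<0$ for some inward-pointing vector $v$;
\item at each critical point, the Hessian has at least two negative eigenvalues.
\end{enumerate}
Then any two points of $\{\Phi<c\}$ are joined by a path in $\{\Phi<c\}$.
\end{Lem}

\begin{proof}
Fix the two points, which we may take to be interior. By compactness the
hypotheses survive a slight decrease of $c$, followed by a $C^2$-small change
of $\Phi$. So we may assume that $\Phi$ is Morse and that $c$ is a regular
value. A partition of unity gives a vector field which points inward along
$\partial M$ and which, on $\{\Phi\geq c\}$, is the negative gradient near the
critical points and strictly decreases $\Phi$ elsewhere.

The forward flow exists for all time and preserves $\{\Phi<c\}$. A trajectory
which never enters this set converges to a critical point of index at least
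two. The points on such trajectories form a countable union of submanifolds of
codimension at least two, so a generic path between the given points misses
them. By compactness, the flow carries this path into $\{\Phi<c\}$ in finite
time. The tracks of its ends also lie in $\{\Phi<c\}$.
\end{proof}

\noindent In view of (\ref{arecontrolled}), the next result implies
(\ref{irreducible}).

\begin{Thm}\label{vanishing}
Given $C,\eta>0$, there are $\kappa>0$ and $k_0$ such that no
$(C,\eta,\kappa)$-controlled pencil of degree $k\geq k_0$ has a reducible fibre.
\end{Thm}

\begin{proof}
We shall choose an absolute constant $R\geq2$, then a small radius $r<1$, then
$\kappa\leq r^2$, and finally $k_0$. The constants implicit in $O(\cdot)$
depend only on $(X,\omega,J)$, $C$ and $\eta$.

Let $p$ be a critical point and $D$ the fibre through it. By (P2), $f$ is a
submersion wherever $0<|s|\leq\eta$, so $|s(p)|>\eta$. After a unitary change
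of $s$ we have $s_1(p)=0$, so that $D=\{s_1=0\}$. Put $F=s_1/s_0$. Take
geodesic normal co-ordinates $z\in T_pX\cong\cc^2$ centred at $p$. On the ball
$|z|\leq R$, the metric and $J$ converge smoothly to the standard ones as
$k\to\infty$, uniformly in $p$. Put
$$B=\{|z|\leq r\},\qquad M=X\setminus\operatorname{int}B .$$
For small $r$ we have $|s_0|\geq\eta/2$ on $B$. There $F$ is $O(1)$ in $C^3$,
and $\dbar F=O(\kappa)$.

It suffices to prove that $D\cap M$ is connected. Indeed, suppose that
$D=D_1\cup D_2$ is reducible. Since $D_1\cdot D_2=1$, neither $D_i$ lies in the
ball $B$. Hence $D_1\cap M$ and $D_2\cap M$ are disjoint non-empty closed sets
with union $D\cap M$.

\medskip
\noindent\emph{Step 1: Euler's identity on $\partial B$.}
Both $F$ and $dF$ vanish at $p$. So Taylor's theorem gives, for
$z\in\partial B$,
$$dF_z(z)=2F(z)+O(r^3),\qquad dF_z=\Hess_pF(z,\cdot)+O(r^2).$$
By (P3), $|dF_z|$ is at least a fixed multiple of $r$ when $r$ is small. As
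$\dbar F=O(r^2)$, the map $dF_z$ is within $O(r^2)$ of a complex linear form.
It is therefore onto, with a right inverse of norm $O(1/r)$. Consequently we
can change the value of $dF_z(z)$ by any amount $O(r^3)$ at the cost of
changing the radial vector $z$ by $O(r^2)$. The new vector still points out of
$B$. We use this twice.
\begin{itemize}
\item[(a)] At each $z\in\partial B$ there is a vector $v=z+O(r^2)$ with
$dF(v)=2F(z)$.
\item[(b)] At each $z\in\partial B$ with $|F(z)|\leq r^3$ there is a vector
$v=z+O(r^2)$ with $dF(v)=0$. Thus $\ker dF$ is transverse to $\partial B$, and
$F|_{\partial B}$ is a submersion at $z$.
\end{itemize}

\medskip
\noindent\emph{Step 2: a connected set near the fibre.}
Define $w\leq0$ on $M$ by
$$w=3\,\chi(|z|/R)\log(|z|/R),$$
extended by zero. Put $u=\log|s_1|-w$ and $\epsilon=\eta r^3/16$. The function
$\Phi=e^{2u}=|s_1|^2e^{-2w}$ is smooth on $M$. We check the hypotheses of
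(\ref{morse}) with $c=\epsilon^2$. Where $\Phi>0$ we may check them for $u$
instead.

On $\partial B$ take the vector $v$ of (a), which points into $M$. Since
$\log|s_1|=\log|F|+\log|s_0|$,
$$du(v)=2+d\log|s_0|(v)-3\,d\log|z|(v)=-1+O(r).$$
This is negative for small $r$, which is the first hypothesis.

For the second, write $d^c\phi=-d\phi\circ J$. In flat $\cc^2$ the function
$\log|z|$ is plurisubharmonic, and on $R/2\leq|z|\leq R$ the second derivatives
of $w$ are at most an absolute constant times $R^{-2}$. We choose $R$ so that
$dd^cw(v,iv)\geq-|v|^2$ for the flat structures, at every $z\neq0$. With $r$
fixed, it follows that for large $k$
\begin{equation}\label{weight}
dd^cw(v,Jv)\geq-2|v|^2\qquad\text{on }M .
\end{equation}
Away from $D$, write $\nabla s_1=(d\log|s_1|+i\alpha)\,s_1$ with $\alpha$ real.
The curvature condition says $d\alpha=-2\pi k\omega$. Taking $(0,1)$-parts
gives $2\operatorname{Im}(\dbar s_1/s_1)=\alpha-d^c\log|s_1|$, and so
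\begin{equation}\label{curvature}
dd^c\log|s_1|=-2\pi k\omega-2\,d\operatorname{Im}(\dbar s_1/s_1).
\end{equation}
By (P1) the last term is $O(\kappa)\,(|s_1|^{-1}+|s_1|^{-2})$. On
$\{\Phi\geq\epsilon^2\}$ we have $|s_1|\geq\epsilon e^w\geq\epsilon(r/R)^3$, so
we can choose $\kappa$ to make this term have norm at most $1$ there. Then
(\ref{weight}) and (\ref{curvature}) give
$$dd^cu(v,Jv)\leq(3-2\pi)|v|^2<0\qquad\text{for }v\neq0 .$$
At a critical point of $u$, the left side equals
$\Hess u(v,v)+\Hess u(Jv,Jv)$. A Hessian with at most one negative eigenvalue
is non-negative on a real hyperplane, and hence on a complex line, which the
inequality forbids. This is the second hypothesis.

We conclude that $\Omega=\{\Phi<\epsilon^2\}$ is path-connected. Since
$w\leq0$,
$$D\cap M\ \subset\ \Omega\ \subset\ \{x\in M:|s_1(x)|<\epsilon\}.$$

\medskip
\noindent\emph{Step 3: return to the fibre.}
Choose $\tau\in[r^3/2,r^3]$ so that no critical value of $F$ has modulus
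$\tau$, and put
$$P=\{x\in M:|s_1(x)|\leq\tau|s_0(x)|\},\qquad W=\{x\in X:|s(x)|\leq\eta/4\}.$$
The set $W$ is disjoint from $B$. At a point of $\Omega\setminus W$ we have
$|s_0|>\eta/8$, so $|F|<r^3/2$. Hence $\Omega\subset P\cup W$, and all of
$D\cap M$ lies in one path component of $P\cup W$. It remains to see that each
of the inclusions
$$D\cap M\ \subset\ P\ \subset\ P\cup W$$
is injective on path components.

For the first, let $P'\subset X'$ be the part of the Lefschetz fibration lying
over the disc $\Delta=\{|\zeta|\leq\tau\}$ and outside $\operatorname{int}B$.
By (b), $P'\to\Delta$ is a Lefschetz fibration whose fibres are compact
surfaces with boundary. Its central fibre $D\cap M$ is regular, because the
only node of $D$ is $p$. So $P'$ is obtained from $(D\cap M)\times\Delta$ by
attaching a $2$-handle for each critical point \cite{Kas}. In turn, $P$ is
obtained from $P'$ by collapsing one disc for each base-point. Neither
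operation changes the set of path components.

For the second, (P2) lets us define a vector field $V$ on $W$ by
$\nabla_Vs=-s$, and gives $|V|\leq|s|/\eta$. Along its trajectories
$[s_0:s_1]$ is constant and $|s|$ decays as $e^{-t}$. So the trajectory of
$x\in W$ stays in $W$ and converges, uniformly in $x$, to a base-point
$\beta(x)\in A\subset P$. The map $\beta\colon W\to A$ is continuous, and hence
locally constant. Label each $x\in P$ by its component in $P$, and each
$x\in W$ by the component of $\beta(x)$ in $P$. The two labels agree on
$P\cap W$, since there the trajectory and its limit form a path in $P$. As $P$
and $W$ are closed, the label is locally constant on $P\cup W$. So distinct
components of $P$ remain distinct in $P\cup W$.

Thus $D\cap M$ is connected, and $D$ is irreducible.
\end{proof}

\section{Asymptotic intersections}

\begin{proof}[Proof of (\ref{main})]
Let $k\to\infty$ through multiples of four. By (\ref{adjunction}) the genus is
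odd and $g=\frac12k^2\omega^2+O(k)$. By (\ref{irreducible}) we may apply
(\ref{formula}), which gives
$$N_k=\tfrac1{12}\,(K\cdot\omega)\,\omega^2\,k^3+O(k^2).$$
If the covering sequence is bounded above, then $K\cdot\omega\leq0$, and
(\ref{sign}) gives $2c_1(X)=0$. In particular this holds if the sequence
vanishes identically.

Now suppose that $2c_1(X)=0$, so that $K\cdot\omega=c_1^2=0$. Any pencil of
even degree $k$ has odd genus $g=1+\frac12k^2\omega^2\geq3$, and by
(\ref{parity}) it has no reducible fibres. So (\ref{formula}) gives
\begin{equation}\label{torsion}
N_k=-\tfrac1{24}\,k^2\omega^2\,c_2
\end{equation}
whenever a pencil exists, as it does for all large $k$. The remaining terms are
zero by definition. Hence the sequence vanishes identically if and only if
$c_2(X)=0$.
\end{proof}

\begin{proof}[Proof of (\ref{positive})]
For large $k$, the results (\ref{irreducible}) and (\ref{formula}) give
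$\langle\delta_i,\sss\rangle=0$ for $i>0$, and
$$\langle6\lambda-\delta_0,\sss\rangle=k\,K\cdot\omega+\tfrac12(c_1^2-c_2)>0 .$$
Since $\langle\delta_0,\sss\rangle\geq0$ and $b_0\leq a/6$, the pairing in
question is at least $a/6$ times this number.
\end{proof}

\begin{Rmk}
Some input like (\ref{sign}) is unavoidable. Our formula shows that the
covering sequence is bounded above whenever $K\cdot\omega<0$, so (\ref{main})
itself implies the inequality in (\ref{sign}).

The converse of the first assertion of (\ref{main}) was left open in
\cite{Smith}. Bauer \cite{Bauer} and Li \cite{Li} have since shown that a
closed symplectic four-manifold with torsion first Chern class has
$c_2\geq0$. By (\ref{torsion}), the covering sequence of a manifold as in
(\ref{main}) is therefore bounded above exactly when $2c_1(X)=0$.
\end{Rmk}

\begin{thebibliography}{99}

\bibitem{AMP} \textbf{J Amor\'os}, \textbf{V Mu\~noz}, \textbf{F Presas},
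\emph{Generic behavior of asymptotically holomorphic Lefschetz pencils},
J. Symplectic Geom. 2 (2004); arXiv:math/0210325

\bibitem{AF} \textbf{A Andreotti}, \textbf{T Frankel}, \emph{The Lefschetz
theorem on hyperplane sections}, Ann. of Math. 69 (1959) 713--717

\bibitem{AK} \textbf{D Auroux}, \textbf{L Katzarkov}, \emph{A degree doubling
formula for braid monodromies and Lefschetz pencils}, Pure Appl. Math. Q. 4
(2008); arXiv:math/0605001

\bibitem{Bauer} \textbf{S Bauer}, \emph{Almost complex $4$-manifolds with
vanishing first Chern class}, J. Diff. Geom. 79 (2008) 25--32

\bibitem{Bott} \textbf{R Bott}, \emph{On a theorem of Lefschetz}, Michigan
Math. J. 6 (1959) 211--216

\bibitem{Submanifolds} \textbf{S\,K Donaldson}, \emph{Symplectic submanifolds
and almost-complex geometry}, J. Diff. Geom. 44 (1996) 666--705

\bibitem{Pencils} \textbf{S\,K Donaldson}, \emph{Lefschetz pencils on
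symplectic manifolds}, J. Diff. Geom. 53 (1999) 205--236

\bibitem{HM} \textbf{J Harris}, \textbf{D Mumford}, \emph{On the Kodaira
dimension of the moduli space of curves}, Invent. Math. 67 (1982) 23--86

\bibitem{Kas} \textbf{A Kas}, \emph{On the handlebody decomposition associated
to a Lefschetz fibration}, Pacific J. Math. 89 (1980) 89--104

\bibitem{Li} \textbf{T-J Li}, \emph{Quaternionic bundles and Betti numbers of
symplectic $4$-manifolds with Kodaira dimension zero}, Int. Math. Res. Not.
(2006); arXiv:math/0612180

\bibitem{Liu} \textbf{A Liu}, \emph{Some new applications of the general
wall-crossing formula}, Math. Res. Lett. 3 (1996) 569--585

\bibitem{MS} \textbf{D McDuff}, \textbf{D Salamon}, \emph{A survey of
symplectic $4$-manifolds with $b_+=1$}, Turkish J. Math. 20 (1996) 47--61

\bibitem{Hodge} \textbf{I Smith}, \emph{Lefschetz fibrations and the Hodge
bundle}, Geom. Topol. 3 (1999) 211--233

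\bibitem{Smith} \textbf{I Smith}, \emph{Lefschetz pencils and divisors in
moduli space}, Geom. Topol. 5 (2001) 579--608; arXiv:math/0011221

\bibitem{Taubes} \textbf{C\,H Taubes}, \emph{The Seiberg--Witten and the Gromov
invariants}, Math. Res. Lett. 2 (1995) 221--238

\end{thebibliography}
\end{document}
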